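\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\theoremstyle{definition}
\newtheorem{note}{Note}[section]
\newtheorem{step}{Step}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}^*}
\newcommand{\ha}{\hat{a}}
\newcommand{\hp}{\hat{p}}
\newcommand{\htt}{\hat{t}}
\newcommand{\hv}{\hat{v}}

\title{On the 6-transposition property of axial algebras of almost Monster type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Sakuma's 6-transposition theorem is extended from the Ising fusion rule to fusion rules attached to all members of the unitary Virasoro series, among them that of the Baby Monster algebra.
The setting is a real algebra with a positive definite associative form and axes with eigenvalues $0$, $1$, $\xi$ and $\eta$, where $\xi\star\xi$ is allowed to contain $\xi$.
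We also determine all pairs $0<\xi,\eta<1$ for which the product of two Miyamoto involutions has bounded order.
\end{abstract}

\section{Introduction}
M.\ Miyamoto \cite{mi96} attached an involution to each Ising vector of a vertex operator algebra.
S.\ Sakuma \cite{s07} proved that the product of two such involutions has order at most 6 when the weight one space is zero and the invariant form is positive definite.
His theorem was carried over to Majorana algebras in \cite{i09,ipss10} and to axial algebras in \cite{hrs13,fms21}.
F.\ Rehren \cite{r14} and T.\ Yabe \cite{y20} replaced the eigenvalues $\frac14,\frac1{32}$ by parameters $\xi,\eta$; see \cite{mm25} for an account of the resulting algebras.
All of these works use the rule $\xi\star\xi=\{0,1\}$.

For Virasoro vectors of other central charges, this rule fails in general, and one is led to the fusion rule $\F(\xi,\eta)$ of Table \ref{tabf}, which is known as \textit{almost Monster type} (cf.\ \cite{gmms}).
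The pairs $(\xi,\eta)$ coming from the unitary series lie on the line $6\xi=16\eta+1$.
For instance, $(\frac3{10},\frac1{20})$ belongs to central charge $\frac7{10}$ and to the Griess algebra of the Baby Monster vertex operator algebra.
G.\ H\"ohn, C.\ H.\ Lam and H.\ Yamauchi \cite{hly7,hly6} proved transposition properties for central charges $\frac7{10}$ and $\frac67$, under the assumption that the Virasoro vectors are derived from Ising vectors of a larger vertex operator algebra.
To our knowledge, no analogue of Sakuma's theorem has been obtained from the rule $\F(\xi,\eta)$ itself, for any $(\xi,\eta)$.

\begin{table}[h]
\begin{center}
\begin{tabular}{c|cccc}
$\star$&0&1&$\xi$&$\eta$\\ \hline
0&0&$\emptyset$&$\xi$&$\eta$\\
1&$\emptyset$&1&$\xi$&$\eta$\\
$\xi$&$\xi$&$\xi$&$\{0,1,\xi\}$&$\eta$\\
$\eta$&$\eta$&$\eta$&$\eta$&$\{0,1,\xi\}$
\end{tabular}
\caption{The fusion rule $\F(\xi,\eta)$}
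\label{tabf}
\end{center}
\end{table}

We prove such an analogue for algebras with a positive definite associative form.
For every pair coming from the unitary series, the closure of two axes under their Miyamoto involutions has at most 6 elements, and it can have 5 only for the Ising pair.
For general $0<\xi,\eta<1$, we show that a bound exists unless $\eta=\frac12$ or $\eta<\xi\le2\eta<1$, and that none exists in those cases.

We take from \cite{y20} the method of arranging the axes in a sequence $(a_i)$ and exploiting the dihedral invariance of the elements $a_ia_j-\eta(a_i+a_j)$, which go back to \cite{s07}, together with the Seress condition.
In \cite{y20} this produces a linear relation among the axes.
No such relation is available here: we deform the infinite dimensional algebra $\mathrm{Z}(2,\frac12)$ of \cite{y20}, found independently in \cite{fms20}, to every $(\xi,\eta)$.
What the method still gives is a quadratic relation among the inner products of the axes.
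It fixes $(a_0,a_1)$ unless the number of axes is 1, 2, 3, 4 or 6, and positivity then bounds this number.

Section 2 contains the definitions and the basic inner products.
Section 3 lists the algebras which show that our results are sharp.
The theorems are stated in Section 4, where their proof is divided into six steps.
These steps are carried out in Section 5.

\section{Axial algebras of almost Monster type}
Let $\xi$ and $\eta$ be distinct real numbers with $0<\xi,\eta<1$. Set
$$\kappa=\xi-\eta,\qquad u=1-2\eta,\qquad\lambda=\frac{\eta(1-2\kappa)}{1-\xi},\qquad\pi=(1-\eta)\lambda-\eta.$$
These constants satisfy
\begin{equation}\label{const}
1-\lambda=\frac{(1-\kappa)u}{1-\xi},\qquad
\pi=\kappa(\lambda-2\eta)=-\frac{\eta\kappa u}{1-\xi},\qquad
\eta-\lambda=\frac{\eta(\xi-2\eta)}{1-\xi}.
\end{equation}

\subsection{Axes in Euclidean algebras}
Let $M$ be a commutative real algebra, of any dimension, and write $M(a,\alpha)=\{x\in M\mid ax=\alpha x\}$.
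A nonzero idempotent $a$ is an \textit{$\F(\xi,\eta)$-axis} if $M$ is the sum of the $M(a,\alpha)$ with $\alpha\in\{0,1,\xi,\eta\}$, these spaces multiply according to Table \ref{tabf}, and $M(a,1)=\R a$.
Its \textit{Miyamoto involution} $\tau_a$ is the automorphism which negates $M(a,\eta)$ and fixes the other eigenspaces.
The table gives the \textit{Seress condition} (cf.\ \cite{hrs13}):
$$a(vx)=v(ax)\quad\text{for all $v\in M(a,0)\oplus\R a$ and $x\in M$.}$$

We call $M$ \textit{Euclidean} if it carries a positive definite symmetric bilinear form with $(xy,z)=(x,yz)$.
Axes of a Euclidean algebra are always assumed to satisfy $(a,a)=1$.
The eigenspaces of an axis are then orthogonal, so $\tau_a$ is an isometry.
Since the eigenvalues are nonnegative,
\begin{equation}\label{pos}
(ax,x)\ge(a,x)^2\quad\text{for all $x\in M$.}
\end{equation}
In particular $(a,b)=(ab,b)\ge0$ for any two axes.

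\begin{lemma}\label{crit}
\sl
Let $a$ be an idempotent of a Euclidean algebra $M=\R a\oplus M(a,0)\oplus M(a,\xi)\oplus M(a,\eta)$.
If the linear map $\tau_a$ is an automorphism and $\R a\oplus M(a,0)$ is a subalgebra, then Table \ref{tabf} holds.
\end{lemma}
\begin{proof}
Only $0\star0$ and $0\star\xi$ need to be checked.
For $z,z'\in M(a,0)$ and $x\in M(a,\xi)$, we have $(zz',a)=(zx,a)=0$ and $(zx,z')=(x,zz')=0$.
\end{proof}

\subsection{The sequence of axes and its period}
Let $a_0$ and $a_1$ be axes of a Euclidean algebra $M$.
We assume neither that they generate $M$ nor that an automorphism switches them.
Write $\tau_i=\tau_{a_i}$ and extend the pair to a sequence by $a_{i+2}=\tau_1\tau_0(a_i)$ for $i\in\Z$.
Then $\tau_i(a_j)=a_{2i-j}$ and $\tau_{i+1}\tau_i=\tau_1\tau_0$. Set
$$p_{k,i}=a_ia_{i+k}-\eta(a_i+a_{i+k}),\qquad s_k=\tfrac12(a_k+a_{-k}).$$

Decompose $a_{i+k}=ca_i+z+x+y$, where $c=(a_i,a_{i+k})$ and $z,x,y$ are eigenvectors of $a_i$ for $0,\xi,\eta$. Then
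\begin{equation}\label{pdec}
p_{k,i}=((1-\eta)c-\eta)a_i-\eta z+\kappa x.
\end{equation}
Thus $p_{k,i}$ is fixed by $\tau_i$, and likewise by $\tau_{i+k}$, so that
\begin{equation}\label{inv}
p_{k,i}=p_{-k,i}=p_{k,i+k}.
\end{equation}
Multiplying (\ref{pdec}) by $a_i$ gives the formula (cf.\ \cite{r14,y20})
\begin{equation}\label{ap}
a_ip_{k,i}=\kappa p_{k,i}+\frac{\eta\kappa}2(a_{i+k}+a_{i-k}-2a_i)+(1-\xi)(c-\lambda)a_i.
\end{equation}
By (\ref{inv}), the element $p_1=p_{1,i}$ does not depend on $i$.

\begin{lemma}\label{toep}
\sl
$\lambda_k=(a_i,a_{i+k})$ does not depend on $i$.
\end{lemma}
\begin{proof}
The isometries $\tau_1\tau_0$ and $\tau_{i+k}$ show that $(a_i,a_{i+k})$ is unchanged when $i$ is replaced by $i+2$ or $i+k$.
This settles odd $k$.
For even $k$, let $\lambda_k$ and $\lambda_k'$ be its values for even and odd $i$.
By (\ref{pdec}), $(p_1,a_i)$ is constant.
So, for odd $k$, the equality $(a_0p_1,a_k)=(a_kp_1,a_0)$ and (\ref{ap}) give $\lambda'_{k+1}+\lambda'_{k-1}=\lambda_{k+1}+\lambda_{k-1}$.
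As $\lambda_0=\lambda_0'=1$, the lemma follows by induction.
\end{proof}

The \textit{period} $N$ of $(a_0,a_1)$ is the least $k>0$ with $\lambda_k=1$, or $\infty$ if there is none.
Since $a_i=a_j$ exactly when $\lambda_{i-j}=1$, it is the number of distinct axes $a_i$.
If $N$ is finite, then
\begin{equation}\label{order}
(\tau_1\tau_0)^N=\tau_N\tau_0=1\quad\text{on all of $M$.}
\end{equation}
Any statement about $(a_0,a_1)$ may be applied to $(a_i,a_{i+d})$.
This pair has the sequence $(a_{i+dj})_{j\in\Z}$, and its period is $N/\gcd(N,d)$ when $N$ is finite.

\subsection{Some useful inner products}
Set $f_k=\lambda_k-\lambda$, so that $f_{-k}=f_k$ and $f_0=1-\lambda$.
With the convention $\gcd(0,0)=0$, set
$$G(j,k)=(\kappa-2\eta)\pi+\eta uf_{\gcd(j,k)}+\frac{\eta\kappa}2(f_{j+k}+f_{j-k}-2f_j-2f_k).$$

\begin{lemma}\label{inner}
\sl
For all $i,j,k\in\Z$,
\begin{align}
(p_{k,i},a_j)&=\pi+uf_{\gcd(k,j-i)}+\eta f_k,\label{pa}\\
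(p_{j,i},p_{k,i})&=G(j,k)+(\kappa-2\eta)uf_{\gcd(j,k)}+(1-\xi)f_jf_k.\label{pp}
\end{align}
\end{lemma}
\begin{proof}
The function
$$T(i,j,l)=(a_ia_j,a_l)-\eta(\lambda_{i-j}+\lambda_{j-l}+\lambda_{i-l})=(p_{j-i,i},a_l)-\eta\lambda_{i-j}$$
is symmetric by the first expression.
By the second, it is unchanged when $l$ is replaced by $2j-l$.
(Such moves on triples underlie Norton's nets \cite{n98}.)
If $i<j<l$, this move decreases the diameter of the triple and preserves the greatest common divisor $d$ of its differences.
After finitely many moves two entries coincide, so $T(i,j,l)=u\lambda_d-\eta$.
This is (\ref{pa}).

For (\ref{pp}), insert (\ref{ap}) and (\ref{pa}) into
$$(p_{j,i},p_{k,i})=(a_ip_{j,i},a_{i+k})-\eta(p_{j,i},a_i+a_{i+k}).$$
The terms linear in $f_j$ have total coefficient $\eta(\kappa-\eta)-\eta(1-\eta)+(1-\xi)\lambda=-\eta\kappa$, as required.
\end{proof}

\section{List of algebras}
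The Norton-Sakuma algebra 5A has a pair of axes of period 5 for $(\xi,\eta)=(\frac14,\frac1{32})$; see \cite{ipss10}.
For $\eta=\frac12$, two projections of rank one in the Jordan algebra of real symmetric $2\times2$ matrices can have infinite period.
In the next three subsections the form is $(x,y)=\ell(xy)$ for a linear function $\ell$ with $\ell(\ha_i)=1$.
In each of them, the maps $\ha_i\mapsto\ha_{j\pm i}$ which fix the remaining basis vectors are automorphisms, so it suffices to examine $\ha_0$.

\subsection{Algebra $\mathrm{IV}_1(\xi,\eta)$}\label{sec4}
Let $\eta<\xi$ and $\eta<\frac12$.
The algebra $\mathrm{IV}_1(\xi,\eta)$ of \cite{y20} has a basis consisting of an identity $1$ and idempotents $\ha_i$, $i\in\Z/4\Z$, with
\begin{itemize}
\item $\ha_i\ha_{i+1}=-(\frac\kappa2+\xi\eta)1+\frac\kappa2\sum_j\ha_j+\eta(\ha_i+\ha_{i+1})$ and $\ha_i\ha_{i+2}=0$.
\end{itemize}
Set $\ell(1)=\frac{2(2\kappa+\eta)}{\kappa+2\xi\eta}$.
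Then $(\ha_0\ha_1,\ha_0)=(\ha_0,\ha_1)=\eta$ and $(\ha_0\ha_1,\ha_2)=0$, so the form is associative.
The Gram matrix of the $\ha_i$ has eigenvalues $1,1,1\pm2\eta$, and $\ell(1)>\frac4{1+2\eta}$, so the form is positive definite.
The eigenvalues of $\ha_0$ are $1,0,0,\xi,\eta$.
Its $\eta$-eigenspace is spanned by $\ha_1-\ha_{3}$, and its $0$-eigenspace is the subalgebra spanned by $\ha_2$ and $1-\ha_0$.
By Lemma \ref{crit}, $(\ha_0,\ha_1)$ is a pair of axes of period 4.

\subsection{Algebra $\mathrm{VI}^*(\eta)$}\label{sec6}
Let $0<\eta<\frac15$ and $\xi=\frac{16\eta+1}6$.
Set $\alpha=\frac{1-8\eta}6$ and $\beta=\frac{1-2\eta}6$, so that $\xi=\alpha+4\eta=\beta+3\eta$.
Let $\mathrm{VI}^*(\eta)$ have a basis consisting of $\htt$, $\hv$ and idempotents $\ha_i$, $i\in\Z/6\Z$, with
\begin{itemize}
\item $\ha_i\ha_{i+1}=\eta(\ha_i+\ha_{i+1}-\frac12\sum_j\ha_j+\frac12\htt+\hv)$,
\item $\ha_i\ha_{i+2}=\eta(2\ha_i+2\ha_{i+2}+\ha_{i+4}-3\hv)$ and $\ha_i\ha_{i+3}=\alpha(\ha_i+\ha_{i+3}-\htt)$,
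\item $\ha_i\htt=4\eta(\htt+\ha_i-\ha_{i+3})$ and $\ha_i\hv=\beta(\hv+\ha_i-\frac12(\ha_{i+2}+\ha_{i-2}))$,
\item $\htt^2=32\eta\htt$, $\hv^2=\frac{\beta(1+22\eta)}{12\eta}\hv$ and $\htt\hv=0$.
\end{itemize}
Set $\ell(\htt)=\frac{4(1+4\eta)}{5-16\eta}$ and $\ell(\hv)=\frac{6(1-5\eta)}{5-16\eta}$.
For $\eta=\frac1{32}$ this is the Norton-Sakuma algebra 6A.

\begin{lemma}
\sl
$\mathrm{VI}^*(\eta)$ is Euclidean, and $(\ha_0,\ha_1)$ is a pair of axes of period 6.
\end{lemma}
\begin{proof}
The numbers $\lambda_k=\ell(\ha_0\ha_k)$ are
$$\lambda_1=\frac{3\eta(1-2\eta)}{5-16\eta},\qquad\lambda_2=\frac{\eta(7+10\eta)}{5-16\eta},\qquad\lambda_3=\frac{(1-8\eta)^2}{5-16\eta}.$$
They satisfy
\begin{align*}
1-\lambda_3&=(1-4\eta)\ell(\htt),&\lambda_2-\lambda_1&=\eta\ell(\htt),\\
1-\lambda_2&=(1-\beta)\ell(\hv),&\lambda_3-\lambda_1&=(2\alpha-\beta)\ell(\hv).
\end{align*}
Substitution shows that (\ref{pa}) holds, which makes $(\ha_i\ha_j,\ha_l)$ symmetric.
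For $k=0,1,2,3$ respectively, it also gives
\begin{align*}
(\ha_0\ha_k,\htt)=(\ha_0\htt,\ha_k)&=\ell(\htt)\cdot\bigl(4\eta,\ 12\eta^2,\ 20\eta^2,\ -24\eta\alpha\bigr),\\
(\ha_0\ha_k,\hv)=(\ha_0\hv,\ha_k)&=\beta\ell(\hv)\cdot\bigl(1,\ \tfrac{1+10\eta}{12},\ -\tfrac{1+2\eta}4,\ 2\alpha\bigr).
\end{align*}
Triples with at least two entries from $\{\htt,\hv\}$ are immediate.
Hence the form is associative.

On the nontrivial characters of $\Z/6\Z$, the Gram matrix of the $\ha_i$ has the positive eigenvalues $(1-5\eta)\ell(\htt)$, $u\ell(\hv)$ and $u\ell(\htt)$.
The vectors $\htt$ and $\hv$ are orthogonal and have positive norms.
The component of $\frac16\sum_i\ha_i$ orthogonal to both has squared norm $\frac{(1-2\eta)(1+4\eta)^2}{(1+22\eta)(5-16\eta)}$.
So the form is positive definite, and the vector $1$ representing $\ell$ is an identity.

The element $\ha_0$ acts as $\eta$ on $\ha_k-\ha_{-k}$.
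Write $s_k=\frac12(\ha_k+\ha_{-k})$.
On the span of $\ha_0,s_1,s_2,\ha_3,\htt,\hv$, we have
$$\ha_0x\equiv\psi(x)(\ha_3-\htt)+\psi'(x)(s_2-\hv)\pmod{\R\ha_0},$$
where the values of $\psi$ and $\psi'$ on these six vectors are
$$\psi=(0,-\tfrac\eta2,0,\alpha,-4\eta,0),\qquad\psi'=(0,-\eta,3\eta,0,0,-\beta).$$
So $\ha_0$ is diagonalizable on this span with eigenvalues $1,0,0,0,\xi,\xi$.
The eigenspaces for $1$ and $0$ sum to $W=\ker\psi\cap\ker\psi'$, which has the basis $\ha_0$, $1$, $w=\alpha\htt+4\eta\ha_3$, $w'=3\eta\hv+\beta s_2$.
Modulo $\R\ha_0$, we have $w^2\equiv32\eta\beta w$, $w'^2\equiv3\kappa\beta w'$ and
$$ww'\equiv4\eta\beta\bigl(-\xi s_1+\alpha s_2+\tfrac72\eta\ha_3+(\alpha+\tfrac\eta2)\htt+4\eta\hv\bigr)\in W.$$
Thus $W$ is a subalgebra and Lemma \ref{crit} applies.
\end{proof}

\subsection{Algebra $\mathrm{Z}(\xi,\eta)$}\label{secz}
For a sequence $(v_k)$ with $v_0=0$ and $v_{-k}=v_k$, write $v_{j*k}=\frac12(v_{j+k}+v_{j-k})-v_j-v_k$.
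Let $\mathrm{Z}(\xi,\eta)$ have the basis $\ha_i$ ($i\in\Z$), $\hp_k$ ($k>0$).
Set $\hp_0=0$ and $\hp_{-k}=\hp_k$, and define
\begin{itemize}
\item $\ha_i^2=\ha_i$ and $\ha_i\ha_j=\hp_{i-j}+\eta(\ha_i+\ha_j)$ for $i\ne j$,
\item $\ha_i\hp_k=\kappa\hp_k+\frac{\eta\kappa}2(\ha_{i+k}+\ha_{i-k}-2\ha_i)$,
\item $\hp_j\hp_k=-\kappa(\kappa-2\eta)\hp_{j*k}-\frac{\kappa u}2\delta_{jk}\hp_j$ for $j,k>0$.
\end{itemize}
Set $\ell(\hp_k)=\lambda-2\eta$.
Substituting $(\xi,\eta)=(2,\frac12)$ gives the algebra of \cite{y20,fms20}.

\begin{lemma}\label{lemz}
\sl
The $\ha_i$ are $\F(\xi,\eta)$-axes with $\tau_{\ha_i}(\ha_j)=\ha_{2i-j}$, and the form is associative.
It is positive definite if $\eta<\xi\le2\eta<1$.
\end{lemma}
\begin{proof}
Set $c_k=\frac12(\ha_k+\ha_{-k})-\ha_0$, $z_k=\hp_k-\kappa c_k$ and $x_k=\hp_k+\eta c_k$.
For $k>0$,
$$\ha_0z_k=\kappa u\ha_0,\qquad\ha_0x_k=\xi x_k-\eta u\ha_0,\qquad\ha_0(\ha_k-\ha_{-k})=\eta(\ha_k-\ha_{-k}).$$
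This gives the eigenspaces and the Miyamoto involution.
If $\varphi(x)\ha_0$ denotes the component of $x$ in the $1$-eigenspace, then $\varphi(z_k)=\kappa u$ and $\varphi(x_k)=-\frac{\eta u}{1-\xi}$.
For $j,k>0$ and $\delta=\delta_{jk}$, we have $c_j\hp_k=\eta\kappa c_{j*k}$ and $c_jc_k=\hp_{j*k}+\frac u2\delta c_j+u(1+\frac\delta2)\ha_0$. Hence
\begin{align*}
z_jz_k&=2\eta\kappa z_{j*k}-\tfrac{\kappa u}2\delta z_j+\kappa^2u(1+\tfrac\delta2)\ha_0,\\
z_jx_k&=-\kappa(\kappa-\eta)x_{j*k}-\tfrac{\kappa u}2\delta x_j-\eta\kappa u(1+\tfrac\delta2)\ha_0.
\end{align*}
Applying $\varphi$ gives $\varphi(z_jz_k)=\kappa u\varphi(z_k)$ and $\varphi(z_jx_k)=\kappa u\varphi(x_k)$.
So the $0$-eigenvector $z_j-\kappa u\ha_0$ preserves the eigenspaces for $0$ and $\xi$, and Table \ref{tabf} holds.

Set $g=(\kappa-2\eta)\pi$ and $h=\frac12\eta\kappa(1-\lambda)=\frac12(\kappa-1)\pi$. Then
$$(\ha_i,\ha_j)=\lambda+(1-\lambda)\delta_{ij},\qquad(\ha_i,\hp_k)=\pi,\qquad(\hp_j,\hp_k)=g+h\delta_{jk}.$$
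The value of $(\ha_i\ha_j,\ha_l)$ is $1$, $\lambda$ or $\pi+2\eta\lambda$ according as there are one, two or three distinct indices. Moreover,
\begin{align*}
(\ha_i\ha_j,\hp_k)&=\kappa\pi+h(\delta_{|i-j|,k}-2\delta_{ij})=(\ha_i\hp_k,\ha_j),\\
(\hp_j\hp_k,\ha_i)&=\kappa(\hp_j,\hp_k)=(\ha_i\hp_j,\hp_k),\\
(\hp_j\hp_k,\hp_l)&=\kappa(\kappa-2\eta)\bigl(g+h(\delta_{jk}+\delta_{jl}+\delta_{kl}-\tfrac12\chi)\bigr)-\tfrac{\kappa u}2h\delta_{jk}\delta_{kl},
\end{align*}
where $\chi=1$ if one of $j,k,l$ is the sum of the other two, and $\chi=0$ otherwise.
So the form is associative.

If $\eta<\xi\le2\eta<1$, then $0<\lambda<1$, $h>0$ and
$$\lambda g-\pi^2=\frac{2\eta\pi(1-\kappa)(\xi-2\eta)}{1-\xi}\ge0.$$
The Gram matrix is therefore the sum of a positive diagonal matrix and a positive semidefinite one.
\end{proof}

\section{Main result}
In the first two theorems, $a_0$ and $a_1$ are $\F(\xi,\eta)$-axes of a Euclidean algebra, and $N$ is their period.

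\begin{theorem}\label{th1}
\sl
Let $6\xi=16\eta+1$ and $\frac1{32}\le\eta<\frac5{16}$.
Then $N\in\{1,2,3,4,6\}$, or $N=5$ and $(\xi,\eta)=(\frac14,\frac1{32})$.
In particular, $\tau_1\tau_0$ has order at most $6$.
If $\eta<\frac15$, then all of these values of $N$ occur.
\end{theorem}

\begin{theorem}\label{th2}
\sl
Let $\xi$ and $\eta$ be distinct with $0<\xi,\eta<1$.
\begin{itemize}
\item[\rm(1)] If $\eta\ne\frac12$ and $N\notin\{1,2,3,4,6\}$, then $(a_0,a_1)=\frac{\eta(1-2\xi+2\eta)}{1-\xi}$.
\item[\rm(2)] We have $N\le6$ if $\eta>\frac12$, $N\le24$ if $\xi<\eta<\frac12$, and $N\le\frac{6(1-2\eta)}{\xi-2\eta}$ if $\xi>2\eta$.
\item[\rm(3)] In the remaining cases, namely $\eta=\frac12$ and $\eta<\xi\le2\eta<1$, there is a Euclidean algebra in which $\tau_1\tau_0$ has infinite order.
\end{itemize}
\end{theorem}

For the third theorem, let $V=\bigoplus_{n\ge0}V_n$ be a real vertex operator algebra with $V_0=\R\mathbf{1}$, $V_1=0$ and a positive definite invariant form, as in \cite{s07}.
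For $m\ge3$, set
$$c_m=1-\frac6{m(m+1)},\qquad h_{r,s}=\frac{((m+1)r-ms)^2-1}{4m(m+1)}.$$
Let $e\in V_2$ be a Virasoro vector of central charge $c_m$.
By \cite{w93}, the complexification of $V$ is a direct sum of modules $L(c_m,h_{r,s})$ for the Virasoro algebra of $e$, with $1\le r<m$ and $1\le s\le m$.
We say that $e$ is of \textit{type I} if only the weights $h_n=h_{1,n}$ occur, and of \textit{type II} if only the weights $h_n=h_{n,1}$ occur.
In both cases, again by \cite{w93}, the fusion product of $h_i$ and $h_j$ involves only those $h_n$ with
\begin{equation}\label{vir}
|i-j|<n<i+j\quad\text{and}\quad n\equiv i+j+1\pmod 2.
\end{equation}
So the map $\sigma_e$ which acts as $(-1)^{n+1}$ on the isotypic component of $h_n$ is an automorphism of $V$.
Every Ising vector is of type I, and $\sigma_e$ is then its usual $\tau$-involution.
Every Virasoro vector of $\sigma$-type in the sense of \cite{hly7} is of type I or II.

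\begin{theorem}\label{th3}
\sl
Let $e$ and $e'$ be Virasoro vectors of central charge $c_m$, both of type I or both of type II.
If the type is I and $4\le m\le14$, assume also that $V_2$ contains no highest weight vector of weight $h_{1,4}$ for $e$ or for $e'$.
Then $\sigma_e\sigma_{e'}$ has order at most $6$.
Order $5$ is possible only for $m=3$ and type I.
\end{theorem}

\begin{note}
By Lemma \ref{lemz}, positive definiteness cannot be dropped for any $(\xi,\eta)$.
This is a real difference from the rule $\xi\star\xi=\{0,1\}$, for which Sakuma's theorem needs no form \cite{fms21}.
The sharpness in Theorem \ref{th1} concerns the period in axial algebras; we do not decide whether $\mathrm{VI}^*(\eta)$ lies in a Griess algebra when $\eta\ne\frac1{32}$.
\end{note}

\begin{note}
The Norton inequality $(x^2,z^2)\ge(xz,xz)$ makes $M(a,0)$ a subalgebra (cf.\ \cite{cr26}).
Indeed, if $az=0$, then $a$ is isotropic for the semidefinite form $(xy,z^2)-(xz,yz)$ in $x$ and $y$. So $a$ lies in its radical, and $az^2=0$.
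By Lemma \ref{crit} and Theorem \ref{th1}, the 6-transposition property of Majorana algebras therefore holds without the axiom of \cite{i09} that negating $M(a,\frac14)$ is an automorphism of the fixed algebra of $\tau_a$.
\end{note}

The proof is divided into the following steps.

\begin{step}\label{st1}
\sl
For every odd $k$,
\begin{equation}\label{rec}
f_1(f_{k+1}+f_{k-1}-f_0-f_2)=(2f_1-f_2)(f_1-f_k).
\end{equation}
If $f_1=0$, then $(p_{j,1},p_{k,0})=G(j,k)$ for all $j,k$, and $f_jf_k=0$ for all coprime $j,k$.
\end{step}

\begin{step}\label{st2}
\sl
If $\eta\ne\frac12$ and $f_1\ne0$, then $N\in\{1,2,3,4,6\}$.
\end{step}

\begin{step}\label{st3}
\sl
The bounds of Theorem \ref{th2} (2) hold.
\end{step}

In the next two steps, $(\xi,\eta)$ is as in Theorem \ref{th1}.

\begin{step}\label{st4}
\sl
$N$ is finite. If it has a prime divisor greater than $3$, then $N=5$ and $\eta=\frac1{32}$.
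\end{step}

\begin{step}\label{st5}
\sl
$N$ is not divisible by $8$, $9$ or $12$.
\end{step}

\begin{step}\label{st6}
\sl
Theorem \ref{th1} implies Theorem \ref{th3}.
\end{step}

Steps \ref{st4} and \ref{st5} give the restriction on $N$ in Theorem \ref{th1}.
The periods 4, 5 and 6 occur in Section 3, and the periods 1, 2 and 3 occur inside $\mathrm{VI}^*(\eta)$.
Theorem \ref{th2} consists of Steps \ref{st2} and \ref{st3}, the Jordan algebra example and Lemma \ref{lemz}.

\section{Proof of the theorems}
We keep the notation of Section 2.

\subsection{Proof of Step \ref{st1}}
Define $U(j,k)$ by
\begin{equation}\label{defU}
(p_{j,1},p_{k,0})=G(j,k)+(\kappa-2\eta)uf_1+(1-\xi)U(j,k).
\end{equation}
It is even in each variable.
If $j$ and $k$ are coprime, choose $i$ with $i\equiv1\pmod j$ and $i\equiv0\pmod k$.
Then $p_{j,1}=p_{j,i}$ and $p_{k,0}=p_{k,i}$ by (\ref{inv}), and (\ref{pp}) gives
\begin{equation}\label{U1}
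U(j,k)=f_jf_k\quad\text{if $\gcd(j,k)=1$.}
\end{equation}
We have $p_{0,i}=ua_i$, and $G(0,k)=u(\pi+\eta f_k)$ by (\ref{const}). So (\ref{pa}) and (\ref{const}) give
\begin{equation}\label{U0}
U(0,k)=U(k,0)=f_0f_1.
\end{equation}

\begin{claim}\label{wave}
\sl
$U(j+1,k)+U(j-1,k)-2f_1f_k$ is symmetric in $j$ and $k$.
\end{claim}
\begin{proof}
Set $v=p_1-\kappa s_1$ and $\gamma=(1-\xi)f_1-2\eta\kappa$.
By (\ref{pdec}), $v\in\gamma a_0+M(a_0,0)$.
The multiplications by $v$ and $a_0$ are self-adjoint, and they commute by the Seress condition. Hence
$$(va_j,a_0a_k-\eta a_k)=(va_j,p_{k,0})+\eta\gamma\lambda_j$$
is symmetric in $j$ and $k$.
Since $p_1=p_{1,j}$, formula (\ref{ap}) gives
$$va_j=\kappa p_1+\frac{\eta\kappa}2(a_{j+1}+a_{j-1}-a_1-a_{-1})+\gamma a_j-\frac\kappa2(p_{j-1,1}+p_{j+1,-1}).$$
Write $\equiv$ for equality up to an expression symmetric in $j$ and $k$, and set $F=f_{\gcd(j+1,k)}+f_{\gcd(j-1,k)}$.
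The isometry $\tau_0$ fixes $p_{k,0}$ and sends $p_{j+1,-1}$ to $p_{j+1,1}$.
So Lemma \ref{inner} and (\ref{defU}) give
\begin{align*}
\kappa(p_1,p_{k,0})&\equiv\tfrac{\eta\kappa^2}2(f_{k+1}+f_{k-1}-2f_k)+\kappa(1-\xi)f_1f_k,\\
\tfrac{\eta\kappa}2(a_{j+1}+a_{j-1}-2s_1,p_{k,0})&\equiv\tfrac{\eta\kappa u}2F,\\
\gamma(a_j,p_{k,0})+\eta\gamma\lambda_j&\equiv0,\\
-\tfrac\kappa2(p_{j-1,1}+p_{j+1,-1},p_{k,0})&\equiv-\tfrac{\eta\kappa u}2F+\tfrac{\eta\kappa^2}2(f_{j+1}+f_{j-1}+2f_k)\\
&\qquad-\tfrac{\kappa(1-\xi)}2\bigl(U(j+1,k)+U(j-1,k)\bigr).
\end{align*}
The sum of the left sides is symmetric, and $\kappa(1-\xi)\ne0$. The claim follows.
\end{proof}

For $j=1$, the claim together with (\ref{U1}) and (\ref{U0}) reads
\begin{equation}\label{U2}
U(2,k)=f_1(f_{k+1}+f_{k-1}+2f_k-f_0-2f_1).
\end{equation}
If $k$ is odd, then $U(2,k)=f_2f_k$, and we obtain (\ref{rec}).

Assume $f_1=0$.
We show by induction on $j\ge0$ that $U(j,k)=U(k,j)=0$ for all $k$.
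For $j=0,1$ this follows from (\ref{U0}) and (\ref{U1}).
If it holds for $j-1$ and $j$, then Claim \ref{wave} gives $U(j+1,k)=0$.
Replacing $(a_0,a_1)$ by $(a_1,a_0)$ transposes $U$, so also $U(k,j+1)=0$.
Thus $U=0$, and (\ref{defU}) and (\ref{U1}) give the remaining assertions.

\subsection{Proof of Step \ref{st2}}
By Lemma \ref{toep} and Herglotz's theorem on positive definite sequences, there is a probability measure $\mu$ on the unit circle with $\lambda_k=\int z^k\,d\mu$.
Thus $\|\sum c_ia_i\|^2=\int|\sum c_iz^i|^2d\mu$ for every finite sum.
For $n\ge2$, let $K_n$ be the set of positive integers coprime to $n!$.

\begin{claim}\label{lim}
\sl
As $n\to\infty$, we have $\lambda_k\to\lambda_1$ and $\lambda_{2k}\to\lambda_2$ uniformly for $k\in K_n$.
\end{claim}
\begin{proof}
By (\ref{pa}), for every $L\ge1$,
$$u(\lambda_k-\lambda_1)=\Bigl(p_{k,0},\ \frac1L\sum_{i=1}^L(a_{ik}-a_{ik+1})\Bigr).$$
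The first vector equals $(a_0a_k-\eta a_k)-\eta a_0$, so its norm is at most 2.
As $L\to\infty$, the squared norm of the second tends to $\int_{z^k=1}|1-z|^2d\mu$.
If $k\in K_n$, this is at most $4\mu(R_n)$, where $R_n$ is the set of roots of unity of order greater than $n$.
The sets $R_n$ decrease to the empty set and $u\ne0$, which proves the first assertion.
The second is the first for the pair $(a_0,a_2)$.
\end{proof}

Assume $f_1\ne0$.
By (\ref{rec}) and Claim \ref{lim}, $\lambda_{k+1}+\lambda_{k-1}\to1+\lambda_2$ uniformly for $k\in K_n$.
Hence, in the same sense,
\begin{equation}\label{small}
\int(\operatorname{Re}z-\operatorname{Re}z^k)^2d\mu=\|s_1-s_k\|^2=1+\frac{\lambda_2+\lambda_{2k}}2-\lambda_{k+1}-\lambda_{k-1}\longrightarrow0.
\end{equation}
If $z$ is not a root of unity, the mean of the integrand over $k=1+i\cdot n!$, $1\le i\le L$, tends to $(\operatorname{Re}z)^2+\frac12$ as $L\to\infty$.
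By dominated convergence and (\ref{small}), $\mu$ is concentrated on the roots of unity.

Let $z$ be an atom of $\mu$, of order $q$.
Every unit modulo $q$ has a representative in every $K_n$.
So (\ref{small}) forces $z^k=z^{\pm1}$ for all $k$ coprime to $q$, that is, $q\in\{1,2,3,4,6\}$.
It follows that $N$ divides 12 and that $s_1=s_5$.
Taking the inner product with $a_1$ gives $f_2-f_6=f_4-f_0$.

Now apply (\ref{rec}) to $(a_0,a_2)$ with $k=3$. Since $f_8=f_4$ when $N$ divides 12, we get
\begin{equation}\label{twelve}
f_2(f_4-f_0)=(2f_2-f_4)(f_2-f_6).
\end{equation}
Therefore $(f_4-f_0)(f_2-f_4)=0$.
If $f_4=f_0$, then $N$ divides 4.
If $f_2=f_4$, then $f_6=f_0$ and $N$ divides 6.
This proves Step \ref{st2}.

Applying it to $(a_0,a_k)$, we obtain for $\eta\ne\frac12$ and $k\ne0$ that
\begin{equation}\label{van}
f_k=0\quad\text{unless $N$ is finite and divides $4k$ or $6k$.}
\end{equation}

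\subsection{Proof of Step \ref{st3}}
If $\eta>\frac12$, then $\lambda>1$ by (\ref{const}). So $f_1\ne0$ and $N\le6$.

From now on let $\eta<\frac12$, so that $f_0>0$. Set
$$\varepsilon_k=\frac{f_k}{f_0},\qquad\rho=\frac{\xi-2\eta}{1-\xi}.$$
Then $\varepsilon_k\le1$, with equality only if $a_k=a_0$.
By (\ref{pa}) and (\ref{const}),
\begin{equation}\label{ker}
(a_0a_j,a_k)-\lambda_j\lambda_k=-\eta\rho(f_0-f_j-f_k)+uf_{\gcd(j,k)}+\eta f_{j-k}-f_jf_k.
\end{equation}

\begin{claim}\label{mean}
\sl
Let $S\subset\Z$ be finite and nonempty, and let $\langle\ \rangle$ denote the mean over $(j,k)\in S\times S$. Then
$$\rho\bigl(1-2\langle\varepsilon_j\rangle\bigr)\le\langle\varepsilon_{j-k}\rangle+\frac u\eta\langle\varepsilon_{\gcd(j,k)}\rangle.$$
In particular, $\rho\le\langle\varepsilon_{j-k}\rangle$ if $\varepsilon_{\gcd(j,k)}=0$ for all $j,k\in S$.
\end{claim}
\begin{proof}
By (\ref{pos}) for $x=\sum_{j\in S}a_j$, the mean of (\ref{ker}) is nonnegative.
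Discard the term $-\langle f_j\rangle^2$ and divide by $\eta f_0$.
\end{proof}

Let $\xi>2\eta$ and $n=\lfloor1/\rho\rfloor+1$.
If $N>6n$, then $\varepsilon_1=\dots=\varepsilon_n=0$ by (\ref{van}).
Claim \ref{mean} for $S=\{1,\dots,n\}$ then gives $\rho\le\frac1n$, which is false.
So $N\le6n\le6(1/\rho+1)=\frac{6(1-2\eta)}{\xi-2\eta}$.

Let $\xi<\eta$ and suppose $N>24$.
Then $f_1=\dots=f_4=0$.
The vector $x=s_1-s_2$ is fixed by $\tau_0$ and orthogonal to $a_0$, so $(a_0x,x)\le\xi(x,x)=\xi f_0$.
But (\ref{ker}) gives $(a_0x,x)=\eta f_0$, a contradiction.

\subsection{Proof of Step \ref{st4}}
Under the hypothesis of Theorem \ref{th1},
\begin{equation}\label{line}
\kappa-2\eta=\frac u6,\qquad(1-\xi)f_0=\frac{5u^2}6,\qquad\frac u\eta\le30,\qquad\rho=\frac{1+4\eta}{5-16\eta}\ge\frac14,
\end{equation}
and $\rho=\frac14$ only if $\eta=\frac1{32}$.
Since $\rho>0$, Step \ref{st3} shows that $N$ is finite.

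Let $q\ge5$ be a prime divisor of $N$.
By (\ref{van}), $\varepsilon_k=0$ whenever $q\nmid k$.
Take $S=\{k\mid1\le k\le N,\ q\nmid k\}$.
The pairs with $q\mid j-k$ form a proportion $\frac1{q-1}$ of $S\times S$, and $\varepsilon_{j-k}<1$ for distinct $j,k\in S$. So
$$\frac14\le\rho\le\langle\varepsilon_{j-k}\rangle\le\frac1{q-1},$$
and the last inequality is strict unless $N=q$.
Hence $N=5$ and $\eta=\frac1{32}$.

\subsection{Proof of Step \ref{st5}}
Suppose the contrary.
Replacing $a_1$ by a suitable $a_d$, we may assume $N\in\{8,9,12\}$.
Then $f_k=0$ for all $k$ coprime to $N$ by (\ref{van}).
In particular $f_1=0$, so the second part of Step \ref{st1} applies.

\begin{claim}\label{bounds}
\sl
$\varepsilon_d\ge0$ for all $d$.
Moreover, $\varepsilon_d\le\frac15$ if $N=2d$, and $\varepsilon_d\le\frac1{10}$ if $N=3d$ or $N=4d$.
\end{claim}
\begin{proof}
Set $\varepsilon=\varepsilon_d$ and $v=p_{d,0}-p_{d,1}$.
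By (\ref{pp}), Step \ref{st1} and (\ref{line}),
$$(v,v)=\frac{u^2f_0}3\,\varepsilon(1+5\varepsilon).$$
We have $\lambda=\frac{4\eta(1-5\eta)}{5-16\eta}<\frac16$, because $120\eta^2-40\eta+5>0$.
As $\lambda_d\ge0$, it follows that $\varepsilon\ge-\frac\lambda{1-\lambda}>-\frac15$.
So $(v,v)\ge0$ gives $\varepsilon\ge0$.

Let $N=nd$ with $n\in\{2,3,4\}$. We may assume $\varepsilon>0$, and we know $\varepsilon<1$.
By Step \ref{st1}, $f_k=0$ for all $k$ coprime to $d$.
So $w=\sum_{i=0}^{n-1}(a_{id}-a_{id+1})$ satisfies $(w,w)=2nf_0\sum_{i=0}^{n-1}\varepsilon_{id}$, while $(v,w)=2nuf_0\varepsilon$ by (\ref{pa}).
The Cauchy-Schwarz inequality becomes
$$6n\varepsilon\le(1+5\varepsilon)\sum_{i=0}^{n-1}\varepsilon_{id}.$$
For $n=2$ this is $(1-\varepsilon)(1-5\varepsilon)\ge0$, and for $n=3$ it is $(1-\varepsilon)(1-10\varepsilon)\ge0$.
For $n=4$ we already know $\varepsilon_{2d}\le\frac15$, so $10\varepsilon^2-16\varepsilon+\frac65\ge0$.
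This fails on $[\frac1{10},1]$.
\end{proof}

\begin{claim}
\sl
$N\ne9$ and $N\ne12$.
\end{claim}
\begin{proof}
Let $N=9$.
Claim \ref{mean} for $S=\{\pm1,\pm2,\pm4\}$ gives $\rho\le\frac{1+2\varepsilon_3}6\le\frac15$, contrary to (\ref{line}).

Let $N=12$.
Equation (\ref{twelve}), which uses only that $N$ divides 12, reads
$$2\varepsilon_2^2+(1-2\varepsilon_4-2\varepsilon_6)\varepsilon_2+\varepsilon_4\varepsilon_6=0.$$
All three terms are nonnegative by Claim \ref{bounds}, so $\varepsilon_2=0$.
Claim \ref{mean} for $S=\{\pm1,\pm2,\pm5\}$ now gives
$$36\rho\le6+8\varepsilon_3+6\varepsilon_4+4\varepsilon_6\le\frac{41}5<9,$$
again contrary to (\ref{line}).
\end{proof}

\begin{claim}
\sl
$N\ne8$.
\end{claim}
\begin{proof}
Let $N=8$, $x=\varepsilon_2$ and $y=\varepsilon_4$.
The pair $(a_i,a_{i+2})$ has period 4, so by (\ref{U2}) its value of $U(2,2)$ is $f_2(2f_4-f_0)$.
From (\ref{pp}), Step \ref{st1}, (\ref{defU}) and (\ref{line}), we get
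$$(p_{4,i},p_{4,i+d})=G(4,4)+\frac{u^2f_0}6\cdot
\begin{cases}y+5y^2&(d=0),\\0&(d=\pm1),\\10xy-4x&(d=2).\end{cases}$$
Set $v=\sum_{i=0}^3(-1)^ip_{4,i}$ and $w=\sum_{i=0}^7(-1)^ia_i$. Then
\begin{gather*}
(v,v)=\tfrac23u^2f_0(y+5y^2+10xy-4x),\\
(w,w)=8f_0(1+2x+y),\qquad(v,w)=8uf_0(x+y).
\end{gather*}
By the Cauchy-Schwarz inequality,
\begin{align*}
0&\le(1+2x+y)(y+5y^2+10xy-4x)-12(x+y)^2\\
&=(1-y)\bigl(y(1-5y)-4x(1+5y)-20x^2\bigr).
\end{align*}
Since $x\ge0$ and $0\le y\le\frac15$, we obtain $4x\le y(1-5y)\le\frac1{20}$.

On the other hand, Claim \ref{mean} for $S=\{\pm1,\pm2,\pm3\}$ and (\ref{line}) give
$$\frac14\Bigl(1-\frac{2x}3\Bigr)\le\frac{6+8x+6y}{36}+30\cdot\frac x9.$$
Hence $3\le134x+6y\le\frac{134}{80}+\frac65=\frac{23}8$, a contradiction.
\end{proof}

This proves Step \ref{st5}.

\subsection{Proof of Step \ref{st6}}
The Griess algebra $M=V_2$, with the product $xy=x_{(1)}y$, is Euclidean \cite{mi96}.
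Set $a_0=e/2$ and $a_1=e'/2$.
These idempotents have equal norms, which we rescale to 1.

Every $x\in V_2$ orthogonal to $e$ satisfies $e_{(2)}x\in V_1=0$ and $e_{(3)}x=0$.
So the orthogonal complement of $e$ in $V_2$ is spanned by highest weight vectors for $e$.
Their weights are at most 2, since the difference between the conformal vector of $V$ and $e$ acts with nonnegative weights.
Now
$$h_{1,4}=\frac{9m-6}{4(m+1)},\qquad h_{1,5}=\frac{4m-2}{m+1}>2,\qquad h_{4,1}=\frac{9m+15}{4m}>2.$$
The weight $h_{1,4}$ exceeds 2 for $m\ge15$ and does not occur for $m=3$.
As $h_n$ increases with $n$, the hypothesis leaves only the weights $h_1=0$, $h_2$ and $h_3$.
By (\ref{vir}) and Lemma \ref{crit}, $a_0$ is an $\F(h_3/2,h_2/2)$-axis whose Miyamoto involution is the restriction of $\sigma_e$.
The same holds for $a_1$. Explicitly,
$$(\xi,\eta)=\Bigl(\frac{m-1}{2(m+1)},\frac{m-2}{8(m+1)}\Bigr)\quad\text{or}\quad\Bigl(\frac{m+2}{2m},\frac{m+3}{8m}\Bigr)$$
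for type I or II, respectively.
In both cases $6\xi=16\eta+1$ and $\frac1{32}\le\eta\le\frac14$, with $\eta=\frac1{32}$ only for $m=3$ and type I.
So Theorem \ref{th1} applies to the period $N$.

Each $2a_i$ is the image of $e$ or $e'$ under an element of $\langle\sigma_e,\sigma_{e'}\rangle$, and $\sigma_{g(e)}=g\sigma_eg^{-1}$ for every automorphism $g$ of $V$.
As in (\ref{order}), we conclude that $(\sigma_{e'}\sigma_e)^N=\sigma_{2a_N}\sigma_{2a_0}=1$ on $V$.
This proves Step \ref{st6} and completes the proof of the three theorems.

\end{document}
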